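# Two endemic equilibria from the extreme value theorem: a short proof of the Salako–Wu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salako and Wu studied the mass-action SIS patch model with asymmetric dispersal and $\mathcal R_0<1$. They proved that the disease dies out when susceptibles disperse quickly. They also proved that, under an explicit condition, there are at least two endemic equilibria when susceptibles disperse slowly. We give a short proof of their full result, including the ordering and limits of the extremal equilibria. These two equilibria are the points of least and greatest mass in one compact set of subsolutions. Global stability follows from one Lyapunov function.

## 1. The theorem and its background

Products of vectors are taken componentwise, and $x\cdot y$ is the dot product. We write $|x|=\sum_i|x_i|$, and $x\ll y$ if $x_i<y_i$ for all $i$.

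Let $L$ be an irreducible $n\times n$ matrix, $n\ge2$, with nonnegative off-diagonal entries and zero column sums. Its kernel is spanned by a vector $\alpha\gg0$ with $|\alpha|=1$. Fix $\beta,\gamma\gg0$ and $d_I,N>0$, and put $r_i=\gamma_i/\beta_i$. For $d_S>0$, the model is

$$
S'=d_SLS-\beta I(S-r),\qquad I'=d_ILI+\beta I(S-r) \tag{1}
$$

on the compact, forward invariant set
$$\mathcal E=\{(S,I)\ge0:\ |S|+|I|=N\}.$$
The *disease-free equilibrium* (DFE) is $(N\alpha,0)$. An *endemic equilibrium* (EE) is an equilibrium in $\mathcal E$ with $I\ne0$. The basic reproduction number is the spectral radius
$$
\mathcal R_0=\rho(FV^{-1}),\qquad F=\operatorname{diag}(N\beta\alpha),\qquad V=\operatorname{diag}(\gamma)-d_IL .
$$
It does not depend on $d_S$.

**Theorem.** *Suppose $\mathcal R_0<1$.*

**(a)** *There is $d^{**}>0$ such that the DFE is globally asymptotically stable in $\mathcal E$ for all $d_S\ge d^{**}$.*

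**(b)** *There is no EE if $d_S\ge\mathcal R_0d_I$ or if $N\le\min_i r_i/\alpha_i$. This also holds when $\mathcal R_0=1$.*

*Suppose in addition that $|r|<N$.*

**(c)** *There is $d^*>0$ such that there is no EE for $d_S>d^*$, while for $0<d_S<d^*$ there are two EE $(S^-,I^-)$ and $(S^+,I^+)$ with $0\ll I^-\ll I^+$. Every other EE satisfies $I^-\ll I\ll I^+$.*

**(d)** *As $d_S\to0$,*
$$
(S^+,I^+)\to\big(r,(N-|r|)\alpha\big),\qquad (S^-,I^-)\to(S^*,0),
$$
*where $S^*\gg0$, $|S^*|=N$, and $d_IL+\operatorname{diag}(\beta(S^*-r))$ has spectral bound $0$.*

### Previous results

Allen, Bolker, Lou and Nevai [1] studied the analogous model with standard incidence, which has no EE when $\mathcal R_0<1$. Li and Peng [4] studied (1) for symmetric $L$.

The theorem above is due to Salako and Wu [5]. It consists of their main bifurcation result, Theorem 3.5, and the results from which that is assembled: Theorem 3.1(ii), Proposition 3.3 and Theorem 3.4. They state (c) with two thresholds $d_1^*\le d_2^*$. Castellano and Salako [2, Theorems 2.1 and 2.7] obtained multiplicity and limiting profiles for the reaction–diffusion model.

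The simplest earlier proof I know is that of [5], which has the same scheme as [2]. It constructs a curve $l\mapsto U^l$ of positive solutions of an auxiliary logistic system. It proves that the curve is increasing and smooth, and finds its limits at both ends. It then solves the population constraint along the curve.

### What is new

The contribution is the proof, and chiefly Lemma 3, which gives both equilibria at once without solving any auxiliary equation.

| Step | Proof in [5] | Proof here |
|---|---|---|
| Two equilibria | Logistic existence and uniqueness theory, implicit function theorem, endpoint limits, intermediate value theorem | Minimize and maximize $\sum_i x_i$ on a compact set |
| Small $d_S$ | Singular limit of $U^l$ as $l\to\infty$ | An explicit test vector |
| Global stability | Spectral projection, semigroup estimates, comparison principle, a separate convergence lemma for $S$ | One inequality $H'\le-\mu H$ |

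The proof also shows that one may take $d_1^*=d_2^*$. This is the first of two equalities asked about in [5, Remark 3.6]. I make no claim about the second, which concerns the stability threshold.

Several ingredients are familiar. Adding the equilibrium equations to eliminate $S$ goes back to [1], and Deng and Wu [3] used the resulting nonlocal equation for the mass-action PDE. Optimizing over subsolutions is in the spirit of Perron's method and of Wielandt's proof of the Perron–Frobenius theorem [7]. Weighting infectives by a left Perron vector is a standard Lyapunov device [6].

### Two facts from linear algebra

Beyond elementary analysis, we use only the Perron–Frobenius theorem.

First, write $V=k\,\mathrm{Id}-B$ with $k$ large. Then $B$ is nonnegative and irreducible, with column sums less than $k$. By the Neumann series, $V^{-1}$ has positive entries. So $FV^{-1}$ has a left Perron vector $p\gg0$. It satisfies $p^TF=\mathcal R_0\,p^TV$, that is,
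$$
p\cdot(d_ILx-\gamma x)=-\frac N{\mathcal R_0}\;p\cdot(\beta\alpha x)\qquad\text{for all }x\in\mathbb R^n. \tag{2}
$$

Second, if $y\gg0$ and the index $i$ maximizes $x_i/y_i$, then
$$
(Lx)_i\le \frac{x_i}{y_i}\,(Ly)_i . \tag{3}
$$
Indeed, $x-(x_i/y_i)y$ is nonpositive with $i$th entry zero, and $L_{ij}\ge0$ for $j\ne i$.

## 2. The equilibria

Put $\varepsilon=d_S/d_I$. For $x\ge0$, which will stand for $I/\varepsilon$, define
$$
\lambda(x)=N+(1-\varepsilon)|x|,\qquad s(x)=\lambda(x)\alpha-x,\qquad G(x)=d_ILx+\beta x\,(s(x)-r).
$$
The set of nonzero subsolutions is
$$
K=\{x\ge0:\ x\ne0,\ G(x)\ge0\}.
$$
Call $x\in K$ a *solution* if $G(x)=0$. We add a subscript $\varepsilon$ when it is needed. For every $x\ge0$,
$$
x_j=0\quad\Longrightarrow\quad G_j(x)=d_I\sum_{k\ne j}L_{jk}x_k\ge0. \tag{4}
$$
Set $a=N/\mathcal R_0-N$ and $b=\min_i r_i/\alpha_i>0$.

**Lemma 1 (bounds).** *Every $x\in K$ satisfies*
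$$
s(x)\ge b\alpha,\qquad \varepsilon|x|\le N-b,\qquad (1-\varepsilon)|x|>a .
$$

*Proof.* Let $i$ maximize $x_i/\alpha_i$. Then $x_i>0$, and $(Lx)_i\le0$ by (3). So $G_i(x)\ge0$ gives $s_i(x)\ge r_i\ge b\alpha_i$. The same index minimizes $s_j(x)/\alpha_j=\lambda(x)-x_j/\alpha_j$, which proves the first bound. Summing its components gives the second. By (2),
$$
0\le p\cdot G(x)=\sum_jp_j\beta_jx_j\Big[\big((1-\varepsilon)|x|-a\big)\alpha_j-x_j\Big].
$$
Since $x\neq0$, this forces the third bound. ∎

**Lemma 2 (reduction).** *The EE are exactly the pairs $(s(x),\varepsilon x)$ with $x$ a solution. Every solution satisfies $x\gg0$.*

*Proof.* Put $x=I/\varepsilon$. The sum of the two equilibrium equations is $d_SL(S+x)=0$, which says that $S+x$ is a multiple of $\alpha$. Together with $\sum_i(S_i+I_i)=N$, this is equivalent to $S=s(x)$. The equation for $I$ then reads $G(x)=0$. The requirement $S\ge0$ holds automatically by Lemma 1.

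If a solution has $x_j=0$, then (4) gives $x_k=0$ whenever $L_{jk}>0$. Irreducibility then gives $x=0$, which is excluded. ∎

**Proof of (b).** Suppose $\mathcal R_0\le1$, so that $a\ge0$. If an EE exists, there is some $x\in K$. Lemma 1 gives $N>b$, $\varepsilon<1$, and
$$N/\mathcal R_0-N<(1-\varepsilon)|x|<N/\varepsilon-N.$$
Hence $\varepsilon<\mathcal R_0$. ∎

For the rest of this section $\mathcal R_0<1$, so $a>0$. By Lemma 1,
$$K=\{x\ge0:\ G(x)\ge0,\ a\le|x|\le N/\varepsilon\}.$$
Thus $K$ is compact. When it is nonempty, choose $x^-,x^+\in K$ that respectively minimize and maximize the *mass* $|x|$.

Call a nonzero $x\ge0$ *strict* if $G_j(x)>0$ whenever $x_j>0$. By (4), strict vectors belong to $K$. If $x$ is strict, then so is $tx$ for all $t$ near $1$. Therefore
$$
x\text{ strict}\quad\Longrightarrow\quad |x^-|<|x|<|x^+|. \tag{5}
$$

**Lemma 3 (the key step).** *Both $x^-$ and $x^+$ are solutions.*

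*Proof.* Let $x\in K$ have $G_i(x)>0$ for some $i$. Move a little mass to patch $i$ by setting
$$
y=tx+(1-t)|x|e_i,\qquad 0<t<1,
$$
where $e_i$ is the $i$th unit vector. For $t$ near $1$ we still have $G_i(y)>0$. Also $|y|=|x|$, so $\lambda(y)=\lambda(x)$. Hence, for $j\ne i$,
$$
G_j(y)=t\,G_j(x)+(1-t)\,d_I|x|L_{ji}+t(1-t)\,\beta_jx_j^2 .
$$
This is positive whenever $y_j=tx_j>0$. So $y$ is strict and has the same mass as $x$. By (5), $x$ is neither $x^-$ nor $x^+$. ∎

**Lemma 4 (order).** *Let $x,y$ be solutions, possibly for different values of $\varepsilon$. Then $x=y$, $x\ll y$, or $y\ll x$.*

*Proof.* Let $\lambda_x,\lambda_y$ be the corresponding values of $\lambda$, say with $\lambda_x\le\lambda_y$. Let $i$ maximize $x_i/y_i$. By the equations for $x$ and $y$, and by (3),
$$
x_i+r_i-\lambda_x\alpha_i=\frac{d_I(Lx)_i}{\beta_ix_i}\le\frac{d_I(Ly)_i}{\beta_iy_i}=y_i+r_i-\lambda_y\alpha_i .
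$$
If $\lambda_x<\lambda_y$, then $x_i/y_i<1$, so $x\ll y$. If $\lambda_x=\lambda_y$, then $x\le y$, and $x=y$ by symmetry. ∎

**Proof of (c).** Fix any $c\in(0,N-|r|)$ and take the test vector
$$x=(c/\varepsilon)\alpha-r .$$
For small $\varepsilon$ we have $x\gg0$, and substitution gives
$$
G(x)=-d_ILr+\big(N-|r|-c+\varepsilon|r|\big)\,\beta\alpha x .
$$
Every component tends to $+\infty$ as $\varepsilon\to0$. So for small $\varepsilon$ the vector $x$ is strict and $K\neq\varnothing$. By (5),
$$
\varepsilon|x^-|<c-\varepsilon|r|<\varepsilon|x^+|\qquad\text{for all small }\varepsilon. \tag{6}
$$

Let $d^*=\sup\{d_S:K\ne\varnothing\}>0$. By Lemmas 2 and 3, an EE exists exactly when $K\ne\varnothing$. So there is none for $d_S>d^*$, and $d^*\le\mathcal R_0d_I$ by (b).

The identity $G_\varepsilon(x)=G_{\varepsilon'}(x)+(\varepsilon'-\varepsilon)|x|\,\beta\alpha x$ shows that
$$
\text{every }x\in K_{\varepsilon'}\text{ is strict for every }\varepsilon<\varepsilon'. \tag{7}
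$$
Hence a strict vector exists for each $d_S<d^*$, and $|x^-|<|x^+|$ by (5). By Lemmas 3 and 4, $x^-$ and $x^+$ are solutions with $x^-\ll x^+$. Any other solution $x$ has $|x^-|\le|x|\le|x^+|$, so Lemma 4 gives $x^-\ll x\ll x^+$. Take $(S^\pm,I^\pm)=(s(x^\pm),\varepsilon x^\pm)$. ∎

**Proof of (d).** Since $c\in(0,N-|r|)$ is arbitrary in (6),
$$
I^-\to0,\qquad \liminf_{\varepsilon\to0}|I^+|\ge N-|r|>0 .
$$

*The upper equilibrium.* The vector $\varepsilon S^++I^+$ is a multiple of $\alpha$, and $|S^+|\le N$. Therefore
$$I^+-|I^+|\alpha=-\varepsilon\,(S^+-|S^+|\alpha)\to0 .$$
In particular, each $I^+_i$ stays bounded away from $0$ as $\varepsilon\to0$. Since $\beta I^+(S^+-r)=d_SLS^+\to0$, we get $S^+\to r$. Then $|I^+|=N-|S^+|\to N-|r|$, so $I^+\to(N-|r|)\alpha$.

*The lower equilibrium.* By (5) and (7), $|x^-|$ decreases as $\varepsilon$ decreases. By Lemma 4, so does each component of $x^-$. Thus $x^-$ converges to some $x^*\ge0$, and
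$$S^-\to S^*:=(N+|x^*|)\alpha-x^*.$$
Lemma 1 gives $S^*\ge b\alpha\gg0$, and summing the formula gives $|S^*|=N$. The matrix $d_IL+\operatorname{diag}(\beta(S^--r))$ is irreducible, has nonnegative off-diagonal entries, and annihilates $x^-\gg0$. By Perron–Frobenius its spectral bound is $0$. By continuity of eigenvalues, the same holds with $S^*$ in place of $S^-$. ∎

## 3. Global stability

Use the inner product $\langle u,v\rangle=\sum_iu_iv_i/\alpha_i$, with norm $\|\cdot\|$. Since $L\alpha=0$ and the columns of $L$ sum to zero, expanding the square gives
$$
\langle u,Lu\rangle=-\frac12\sum_{i\ne j}L_{ij}\alpha_j\Big(\frac{u_i}{\alpha_i}-\frac{u_j}{\alpha_j}\Big)^2 .
$$
By irreducibility, this vanishes only on multiples of $\alpha$. So there is $\nu>0$ such that
$$
\langle u,Lu\rangle\le-\nu\|u\|^2\qquad\text{whenever }\langle u,\alpha\rangle=\textstyle\sum_iu_i=0. \tag{8}
$$

**Proof of (a).** Along a trajectory of (1) in $\mathcal E$, put
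$$u=S-|S|\alpha,\qquad z=p\cdot I,\qquad H=z+\|u\|^2 .$$
Scale $p$ so that $z\le1$ on $\mathcal E$. Below, $C$ is a sufficiently large constant, independent of $d_S$ and of the trajectory.

We have $\langle u,\alpha\rangle=0$ and $LS=Lu$. Also $|S|\le N$ and $I_i\le z/p_i$. So (8) gives
$$
(\|u\|^2)'=2\langle u,S'\rangle=2d_S\langle u,Lu\rangle-2\langle u,\beta I(S-r)\rangle\le-2\nu d_S\|u\|^2+C\|u\|z. \tag{9}
$$
By (2),
$$
z'=\sum_ip_i\beta_iI_i\Big(S_i-\frac N{\mathcal R_0}\alpha_i\Big). \tag{10}
$$
The bracket is at most $u_i-a\alpha_i$. Hence, with $\mu=\frac a2\min_i\beta_i\alpha_i>0$,
$$z'\le-2\mu z+C\|u\|z .$$
Add this to (9), and use $2C\|u\|z\le\mu z^2+C^2\|u\|^2/\mu$ together with $z^2\le z$. This gives
$$
H'\le-\mu z-\big(2\nu d_S-C^2/\mu\big)\|u\|^2\le-\mu H
\qquad\text{for }d_S\ge d^{**}:=\frac{\mu+C^2/\mu}{2\nu}.
$$
So $H(t)\le e^{-\mu t}H(0)$. The function $H$ is continuous and nonnegative on the compact set $\mathcal E$, and it vanishes only at the DFE. Therefore the DFE is stable and attracts all of $\mathcal E$. ∎

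This completes the proof of the theorem. To recover [5, Theorem 3.5] as stated there, take $d_1^*=d_2^*=d^*$ and $d_3^*=\max\{d^*,d^{**}\}$.

## Appendix. The other stability criteria of Salako and Wu

Theorem 3.1 of [5] lists three further conditions under which the DFE is globally asymptotically stable. They are not needed above, but they follow quickly from (8)–(10), which hold for every value of $\mathcal R_0$.

In each case we give a continuous nonnegative function on $\mathcal E$ that vanishes only at the DFE and has negative derivative along trajectories elsewhere. Lyapunov's theorem then applies. The letters $c,C$ denote positive constants.

**Case 1: $N\rho(\operatorname{diag}(\beta)V^{-1})\le1$.** Let $q\gg0$ be a left Perron vector of $\operatorname{diag}(\beta)V^{-1}$, and put $w=q\cdot I$. Computing as in (10) and using $S_i\le N-|I|$,
$$w'\le\sum_iq_i\beta_iI_i(S_i-N)\le-cw^2 .$$
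Since $z$ is at most a constant times $w$, (9) gives
$$(w+\delta\|u\|^2)'\le-cw^2+\delta C\|u\|w-2\delta\nu d_S\|u\|^2.$$
The right side is negative definite in $(w,\|u\|)$ for small $\delta>0$.

**Case 2: $\mathcal R_0\le1$ and $d_S=d_I=d$.** The vector $v=S+I-N\alpha$ satisfies $v'=dLv$ and $\sum_iv_i=0$. It is either identically zero or never zero, and (8) gives $\|v\|'\le-\nu d\|v\|$. By (10),
$$z'\le\sum_ip_i\beta_iI_i(v_i-I_i)\le C\|v\|-cz^2.$$
Use $z+k\|v\|$ with $k\nu d>C$.

**Case 3: $\mathcal R_0\le1$ and $r=m\alpha$.** Taking $x=\alpha$ in (2) gives $m=N/\mathcal R_0\ge N$. Use
$$\|S-r\|^2-(m-N)^2=\|u\|^2+|I|^2+2(m-N)|I| .$$
Its derivative is
$$2d_S\langle u,Lu\rangle-2\sum_i\beta_iI_i(S_i-r_i)^2/\alpha_i\le0 .$$
Equality forces $u=0$. Then $S-r=-(m-N+|I|)\alpha$, so the sum vanishes only if $I=0$.
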